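\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\cc}{\mathbf c}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Triangulations of singular constant curvature surfaces via Belyi functions and characteristic determinants of Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Belyi function assembles a surface from copies of a double triangle of constant curvature $K$. In genus zero, Kalvin evaluated the spectral determinant of the Friedrichs Laplacian $\Delta$ on this surface, which is the leading coefficient at $\lambda=0$ of the entire function $\det(\Delta+\lambda)$. We evaluate this function at all the points $\lambda=-Kn(n+1)$, $n=1,2,\dots$, for arbitrary angles, both signs of $K$, and every genus. More generally, we allow any unitary flat bundle over the double triangle. The formula contains a single constant, independent of $n$ and of the angles, which is explicit in genus zero. For $K<0$ a convergent series then gives the whole function $\det(\Delta+\lambda)$. Passing to cusps, we obtain the values at the positive integers of the Selberg zeta functions of finite index subgroups of triangle groups.
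\end{abstract}

\section{Introduction}

Let $f:X\to\overline\C$ be a Belyi function, and pull back by $f$ a metric of constant curvature $K$ with conical singularities at $0,1,\infty$. The result is a surface triangulated by congruent geodesic triangles. The spectrum of its Friedrichs Laplacian $\Delta$ is encoded in the zeta-regularized characteristic determinant $D(\lambda)=\det(\Delta+\lambda)$. The usual spectral determinant is the single number $\det\Delta=D'(0)$.

When $X$ is a sphere, the main theorem of Kalvin~\cite{K} expresses $\det\Delta$ through $f$ and the determinant of the double triangle, evaluated in~\cite{KCV}. Kalvin has since found $\det\Delta$ for two triangulated tori, the Bolza surface, and the Klein quartic~\cite{KB}. For pullbacks of the round metric in any genus, Liou~\cite{Liou} obtained $\det\Delta$ locally on Hurwitz spaces, up to a constant. All these results concern the point $\lambda=0$.

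We extend the theorem of~\cite{K} from this point to the sequence $\lambda=-Kn(n+1)$, and from spheres to any genus (Theorem~\ref{main}). The quotient $D(-Kn(n+1))/\det\Delta$ is the product of Gamma factors, an explicit exponential, and a finite determinant $G_n$ whose entries are integrals of algebraic and hypergeometric functions. The angles need not be rational multiples of $\pi$, and the cone angles of $X$ may exceed $2\pi$. For hyperbolic triangles these values determine $D(\lambda)$, and hence the spectrum, through a convergent Newton series. For Euclidean triangles they give $D(\lambda)$ as a limit (Theorem~\ref{whole}). We also carry out, at the level of Selberg zeta functions, the passage from cones to cusps proposed at the end of~\cite{K} (Theorem~\ref{selberg}).

For smooth hyperbolic surfaces, the relation of $D(n(n+1))$ to Laplacians on $n$-differentials and to the Selberg zeta function is due to D'Hoker--Phong and Sarnak~\cite{DP,Sar}. Freixas i Montplet combined it with Riemann--Roch isometries for surfaces with cusps~\cite{F1,F2}. Together with von Pippich he treated $n=0$ for orbifolds, evaluating $Z'(1)$ for the modular group~\cite{FvP}. For the double triangle, the case $n=1$ is the one-loop determinant of Liouville theory, studied in another regularization by Menotti and Vajente~\cite{MV}.

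For general cone angles the classical argument breaks down, because the Maass operators do not preserve the Friedrichs domains and the relevant differentials are not square integrable. We therefore prove the formula first for small angles, and then continue it analytically in the angles, through the Euclidean triangles to the spherical ones. The first step needs a conical version of the anomaly formula of~\cite{Q,BGS}. We obtain it by BFK gluing~\cite{BFK}, as Kalvin did for the scalar Laplacian~\cite{KJFA}. Its local constant is computed on a spindle with a magnetic field, a model used by Klevtsov~\cite{Kl}.

Three limitations should be stated. We do not reduce $G_n$ to Gamma values. For $K>0$ we give no formula between the points $-Kn(n+1)$. In positive genus, the one constant needed to pass from $D(\lambda)/\det\Delta$ to $D(\lambda)$ is in general given as a limit rather than in closed form.

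Section~\ref{S2} fixes the notation and states the main results, which are proved in Section~\ref{S3}. Section~\ref{S4} deals with Selberg zeta functions and cusps. Examples are collected in Section~\ref{S5}.

\section{Preliminaries and main results}\label{S2}

\subsection{Double triangles}

We write $d^2z$ for the Lebesgue measure, $\nabla^2=4\partial_z\partial_{\bar z}$, and
\[
\gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)},\qquad \tilde\gamma(x)=2^{2x-1}\gamma(x),\qquad B_2(x)=x^2-x+\frac16 .
\]
Let $\zeta_R$ be the Riemann zeta function, and let $\zeta_\alpha(s,x)=\sum_{l,m\ge0}(\alpha l+m+x)^{-s}$ be the Barnes double zeta function. With primes denoting derivatives in $s$, put
\begin{gather}
w(\alpha,\mu)=\frac{B_2(\mu)}\alpha+\mu+\frac\alpha6-\frac13,\qquad \cc=\frac16-\frac13\log2-4\zeta_R'(-1),\notag\\
\kappa(\alpha,\mu)=-\zeta_\alpha'(0,1-\mu)-\zeta_\alpha'(0,\alpha+\mu)+w(\alpha,\mu)\log2+\frac{\alpha-1}{12}+2\zeta_R'(-1).\label{kappa}
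\end{gather}
In the notation of~\cite{K} we have $\kappa(\alpha,0)=-\mathcal C(\alpha-1)$ and $\cc=\mathbf C+\log2\pi$. The difference $\zeta_\alpha(s,x)-\zeta_\alpha(s,x+\alpha)$ is the Hurwitz zeta function, so Lerch's formula gives
\begin{equation}\label{shift}
e^{\kappa(\alpha,\mu+\alpha)}=\tilde\gamma(\mu+\alpha)\,e^{\kappa(\alpha,\mu)}.
\end{equation}
This relation continues $e^{\kappa}$ analytically to $\mu\ge1$.

The index $j$ runs over $\{0,1,\infty\}$. We use the local coordinates $z_0=z$, $z_1=z-1$, $z_\infty=1/z$. For a triple $\bb=(\beta_j)$ put $|\bb|=\sum\beta_j$ and $\alpha_j=\beta_j+1$. The double triangles are parametrized by the open convex set
\[
\mathcal T=\{\bb\in(-1,0)^3:\ \beta_j>|\bb|/2\text{ for all }j\}.
\]
Fix $A>0$; in~\cite{K} one has $A=1$. For $\bb\in\mathcal T$ there is a unique metric $m_\bb=e^{2\phi}|dz|^2$ of area $A$ and curvature $K=2\pi(|\bb|+2)/A$ with cone angle $2\pi\alpha_j$ at $j$. It is constructed from the Schwarz triangle function, see~\cite[Appendix]{KCV} and~\cite[Sections 2.1, 5.1]{K}. Explicitly,
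\begin{equation}\label{metric}
m_\bb=\frac{|z_j|^{2\beta_j}\,|dz_j|^2}{\Bigl(e^{-\phi_j}|F_-(z_j)|^2+\frac{K}{4\alpha_j^2}e^{\phi_j}|z_j|^{2\alpha_j}|F_+(z_j)|^2\Bigr)^2}.
\end{equation}
Here $z_j^{(1\pm\alpha_j)/2}F_\pm(z_j)$, with $F_\pm(0)=1$, are the Frobenius solutions of the hypergeometric equation in Schwarzian form with exponent differences $\alpha_0,\alpha_1,\alpha_\infty$, and
\begin{equation}\label{phij}
e^{2\phi_j}=-\frac{4}{K\gamma(\alpha_j)^2}\prod_{\pm,\pm}\gamma\Bigl(\frac{1+\alpha_j\pm\alpha_k\pm\alpha_l}2\Bigr),\qquad\{j,k,l\}=\{0,1,\infty\}.
\end{equation}
The singularity at $K=0$ is removable, and $\phi_j$ is real-analytic on $\mathcal T$. Put
\[
\Lambda=\frac K{2\pi}\int_\C\phi e^{2\phi}\,d^2z+\phi_\infty-\phi_0-\phi_1 .
\]
Up to explicit terms this is the Liouville action, which is evaluated in closed form in~\cite{KCV}. We use two identities from that paper, see also~\cite[Lemmas 3.3 and 4.5]{K}. The first concerns the scalar Friedrichs Laplacian $\Delta_\bb$ of $m_\bb$, and the second holds at fixed $A$:
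\begin{gather}
\log\det\Delta_\bb=\log\frac A{2\pi}-\frac\Lambda6+\sum_j\Bigl(\kappa(\alpha_j,0)-\frac{\phi_j}{6\alpha_j}\Bigr)+\cc,\label{scalar}\\
\partial_{\alpha_j}\Bigl(\Lambda+\sum_k\alpha_k\phi_k\Bigr)=2\phi_j.\label{ZZ}
\end{gather}

\subsection{Triangulations and characteristic determinants}

Let $\rho:\pi_1(\C\setminus\{0,1\})\to U(d)$ be a representation and $E$ the associated flat Hermitian bundle. Near $j$ it has an orthonormal basis of multivalued parallel sections $v_a$ such that $z_j^av_a$ is single-valued, where $a\in[0,1)$. We label these sections by their exponents $a$, repeated with multiplicity. The symbols $\sum_{j,a}$ and $\prod_{j,a}$ run over all $3d$ exponents. Put $\sigma=\sum_{j,a}a$, and let $h$ be the dimension of the space of global parallel sections.

Let $\Delta$ be the Friedrichs Laplacian of $m_\bb$ on sections of $E$. For $\lambda>0$ set
\[
D(\lambda)=\exp\bigl(-\partial_s\Tr(\Delta+\lambda)^{-s}|_{s=0}\bigr).
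\]
This extends to an entire function whose zeros are the negatives of the eigenvalues. As $\lambda\to0$ we have $D(\lambda)\sim\lambda^h\det\Delta$, zero modes being omitted from $\det\Delta$.

For $n\ge0$ let $\Omega_n$ be the space of holomorphic $E^*$-valued one-forms on $\C\setminus\{0,1\}$ with expansions
\[
\omega=\sum_{a,m}c_{a,m}\,z_j^{m-a}v_a^*\,dz_j,\qquad m\ge0\ \text{ for } j=0,1,\qquad m\ge-n\ \text{ for } j=\infty .
\]
The \emph{principal part} of $\omega$ is the vector $(c_{a,m})_{m<0}\in\C^{nd}$. Define a Hermitian form on $\Omega_n$ by
\begin{equation}\label{form}
\langle\omega,\eta\rangle_n=\frac1{2\pi}\,\mathrm{f.p.}\!\int_\C\Bigl(\frac\omega{dz},\frac\eta{dz}\Bigr)\frac{e^{-2n\phi}}{|z(z-1)|^{2n}}\,d^2z .
\end{equation}
The finite part is the constant term, as $\epsilon\to0$, of the integral over the region where all $|z_j|>\epsilon$. We call $\bb$ \emph{resonant} if $a+i\alpha_j\in\mathbb Z$ for some exponent $a$ at some $j$ and some $i\in\{1,\dots,n\}$. Only then can a logarithmic divergence occur. For $n=0$ the integral converges and does not depend on $\bb$.

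Take an orthonormal basis of $\Omega_0$ for $\langle\cdot,\cdot\rangle_0$, and complete it to a basis of $\Omega_n$ by forms with orthonormal principal parts. We denote by $G_n$ the determinant of~\eqref{form} in this basis. It does not depend on the choices, and $G_0=1$. An empty determinant equals $1$.

Triangulated surfaces are a special case. Let $f:X\to\overline\C$ be a Belyi function of degree $d$ on a surface of genus $g$. Let $x_k$ be the points over $0,1,\infty$, let $e_k$ be the local degree of $f$ at $x_k$, and put $\theta_k=e_k\alpha_{f(x_k)}$. The cone angle of $f^*m_\bb$ at $x_k$ is $2\pi\theta_k$. If $\rho$ is the permutation representation of the covering, then $\Delta$ is the scalar Friedrichs Laplacian of $(X,f^*m_\bb)$. The point $x_k$ contributes the exponents $0,1/e_k,\dots,(e_k-1)/e_k$, so that
\begin{equation}\label{belyi}
h=1,\qquad\sigma=d+g-1,\qquad\prod_{j,a}\tilde\gamma(a+i\alpha_j)=\prod_ke_k^{1-2i\theta_k}\,\tilde\gamma(i\theta_k)
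\end{equation}
by the Riemann--Hurwitz and Gauss multiplication formulas. The space $\Omega_n$ consists of the differentials on $X$ with poles of order at most $ne_k$ at the poles of $f$, and~\eqref{form} is an integral over $X$. At a pole choose a coordinate with $f=\tau^{-e_k}$. Then the principal parts $\sqrt{e_k}\,\tau^{-m-1}d\tau$, $0\le m<ne_k$, are orthonormal.

For $X=\overline\C$, $f(\infty)\in\{0,1,\infty\}$, and $A=1$, Theorem 2.1 of~\cite{K} combined with~\eqref{scalar} reads
\begin{equation}\label{kalvin}
\log\frac{2\pi\det\Delta}d=-\frac{d\Lambda}6+\sum_k\Bigl(\kappa(\theta_k,0)-\frac{\phi_{f(x_k)}}{6\theta_k}-\frac{\theta_k+\theta_k^{-1}}6\log e_k\Bigr)+\cc+C_f,
\end{equation}
where
\begin{align*}
C_f={}&\sum_{k\ne l}\frac{(e_k-3)(e_l-3)}{18e_k}\log|x_k-x_l|+\frac16\sum_k\Bigl(\frac{e_k}3+\frac3{e_k}\Bigr)\log e_k\\
&+\frac16\Bigl(d-\sum_k\frac3{e_k}\Bigr)\log A_f
\end{align*}
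and $A_f$ is the constant $|f'|\,|f(f-1)|^{-2/3}\prod_k|x-x_k|^{1-e_k/3}$. The first sum and the last product involve only the finite points $x_k$.

\begin{theorem}[Characteristic determinant at $\lambda=-Kn(n+1)$]\label{main}
For every unitary representation $\rho$ there is a real constant $C_\rho$ such that the following holds for all $\bb\in\mathcal T$ and $A>0$.
\begin{enumerate}
\item The spectral determinant is given by
\begin{equation}\label{n0}
\log\det\Delta=h\log\frac A{2\pi}-\frac{d\Lambda}6+\sum_{j,a}\Bigl(\kappa(\alpha_j,a)-\frac{B_2(a)}{\alpha_j}\phi_j\Bigr)+d\cc+C_\rho .
\end{equation}
\item For every $n\ge1$,
\begin{equation}\label{mainf}
\frac{D\bigl(-Kn(n+1)\bigr)}{\det\Delta}=\Bigl(\frac{2\pi}A\Bigr)^hG_n\,e^{-dn(n+1)\Lambda}\prod_{i=1}^n\frac{\prod_{j,a}\tilde\gamma(a+i\alpha_j)}{\bigl(-K(n-i+1)(n+i)\bigr)^{(i-2)d+\sigma}} .
\end{equation}
At resonant $\bb$, and at $K=0$, the right-hand side has a removable singularity and is understood by continuity (see also Remark~\ref{res}).
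\item The constant $C_\rho$ is additive under direct sums. For a character with exponents $a_0,a_1,a_\infty$ it equals $0$ if $\sigma\le1$, and $-\log\bigl(2\gamma(a_0)\gamma(a_1)\gamma(a_\infty)\bigr)$ if $\sigma=2$. For a Belyi function of genus zero,
\[
C_\rho=C_f+\log d-\frac12\sum_k\log e_k .
\]
\end{enumerate}
In particular, with the substitution~\eqref{belyi}, formula~\eqref{mainf} holds for the triangulated surface $(X,f^*m_\bb)$ of any genus.
\end{theorem}

The value of $C_\rho$ in genus zero is taken from~\eqref{kalvin}. A limit formula for $C_\rho$, valid for every $\rho$, is given in Remark~\ref{limit}.

\begin{theorem}[The whole characteristic determinant]\label{whole}
Let $K<0$, and let $D_n=D(-Kn(n+1))$ be the numbers given by Theorem~\ref{main}. For $\Re s>1$ one has the absolutely convergent expansion
\begin{equation}\label{newton}
\log D\bigl(-Ks(s-1)\bigr)=\sum_{k=0}^\infty\binom{s-2}k\sum_{i=0}^k(-1)^{k-i}\binom ki\log D_{i+1}.
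\end{equation}
If $K=0$ and $\lambda\ne0$ is real, then $D(\lambda)$ is the limit of the numbers $D_n$ computed for any sequence $\bb_n\to\bb$ with curvatures $-\lambda/(n(n+1))$.
\end{theorem}

\section{Proof of the main results}\label{S3}

\subsection{Anomaly formula for Dolbeault Laplacians}

Let $W=\bigoplus_{i=1}^d\mathcal O(k_i)$ with all $k_i\le-1$. We trivialize $W$ over $\C$ by a frame $s_i$ such that $z^{k_i}s_i$ is a frame at infinity. Let $H$ be a Hermitian metric on $W$, and let $e^{2\varphi}|dz|^2$ be a conformal metric of area $A$. In this subsection its curvature $K$ need not be constant.

We call these data \emph{admissible} if they are smooth except at some of the points $0,1,\infty$, the \emph{tips}, and if near each tip there are a holomorphic coordinate $\tau$ and a holomorphic frame in which they take the form
\begin{equation}\label{adm}
|\tau|^{2\alpha-2}e^{2F(|\tau|^{2\alpha})}|d\tau|^2,\qquad H=\diag\bigl(|\tau|^{2\mu_i}e^{2F_i(|\tau|^{2\alpha})}\bigr).
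\end{equation}
Here $0<\alpha\le1$, $0\le\mu_i<1$, and $F,F_i$ are smooth functions vanishing at zero. A tip is \emph{flat} if $F$ and $F_i$ vanish near zero.

Let $\mathcal D$ be the closure of the Cauchy--Riemann operator on smooth sections supported away from the tips, normalized by $\|\mathcal Du\|^2=4\int|\partial_{\bar z}u|_H^2\,d^2z$. Put $\Box=\mathcal D^*\mathcal D$, which is a Friedrichs extension, and $\widetilde\Box=\mathcal D\mathcal D^*$. Let $B$ be the curvature endomorphism of $H$, so that $B\,dA=-\nabla^2\psi\,d^2z$ when $H=e^{2\psi}$. Away from the tips,
\begin{equation}\label{weitz}
\Box=\nabla^*\nabla-B,\qquad\widetilde\Box=\nabla^*\nabla+B+K .
\end{equation}
Since $0\le\mu_i<1$, Laurent expansion at the tips shows that $\ker\Box=H^0(W)=0$. It also identifies $\ker\widetilde\Box$ antilinearly with the space of holomorphic $W^*$-valued one-forms on $\overline\C$. This space has the \emph{monomial basis} $z^ms_i^*\,dz$, $0\le m\le-k_i-2$. Let $\mathrm{Gr}$ be its Gram matrix for the inner product $\frac1{2\pi}\int(\omega/dz,\eta/dz)_{H^{-1}}\,d^2z$, and put
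\[
T=\log\det\Box-\log\det\mathrm{Gr}.
\]

\begin{lemma}\label{var}
For admissible data, $\Tr e^{-t\Box}=dA/(4\pi t)+a_0+O(t\log\frac1t)$ as $t\to0$, so $T$ is well defined. Consider a smooth family of admissible data in which only $F$ and $F_i$ vary near the tips, and put $\Psi=\frac12H^{-1}\dot H$. Then
\begin{equation}\label{varf}
\dot T=-\frac1{2\pi}\int\tr\Bigl(\dot\varphi\,\bigl(\tfrac13K+B\bigr)+\Psi\,(K+2B)\Bigr)dA .
\end{equation}
\end{lemma}

\begin{proof}
Let $r(x)$ be the distance to $\{0,1,\infty\}$. For a small $c>0$, the data on the ball of radius $cr(x)$ about $x$ have uniformly bounded geometry after rescaling by $1/r(x)$. Near a tip this is seen in the coordinate $\tau^\alpha$, with the frame divided by $\tau^{\mu_i}$. By the local heat expansion and finite propagation speed, the heat kernel of $\Box$ therefore satisfies
\begin{equation}\label{heat}
k_t(x,x)=\frac1{4\pi t}+\frac1{4\pi}\Bigl(\frac K3+B\Bigr)+O(t/r^4),\qquad t\le r^2 .
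\end{equation}
The same holds for $\widetilde\Box$ with $B$ replaced by $-B-K$.

For the Friedrichs operator $\Box$, Kato's inequality bounds $|k_t|$, $t\le1$, by a multiple of the scalar heat kernel. That kernel is $O(1/t)$, since the surface is bi-Lipschitz to a smooth one. So the region $r<\sqrt t$ contributes $O(1)$ to the heat trace, and $\Tr e^{-t\Box}=dA/(4\pi t)+O(1)$. The nonzero spectra of $\Box$ and $\widetilde\Box$ coincide. Subtracting the integral of~\eqref{heat} over $r\ge\sqrt t$, we see that the region $r<\sqrt t$ contributes $O(1)$ to $\Tr e^{-t\widetilde\Box}$ as well.

Since $\dot\varphi$ and $\Psi$ are $O(r^2)$, it follows that
\begin{align*}
Y(t)&:=2\Tr\bigl(\Psi e^{-t\widetilde\Box}\bigr)-2\Tr\bigl((\Psi+\dot\varphi)e^{-t\Box}\bigr)\\
&=-\frac{d}{2\pi t}\int\dot\varphi\,dA+Y_0+O\bigl(t\log\tfrac1t\bigr),
\end{align*}
where $Y_0$ is the right-hand side of~\eqref{varf}. The estimate is locally uniform in the parameter. It survives the application of $t\partial_t$, because~\eqref{heat} does and $tLe^{-tL}\le e^{-tL/2}$ for $L\ge0$.

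The form domain of $\Box$ is constant along the family, and first order perturbation theory gives $(\Tr e^{-t\Box})\dot{}=t\partial_tY$. For flat tips the expansion of the heat trace follows by scaling~\cite{Ch}. Any admissible data can be deformed to data with flat tips, so the expansion holds in general.

Finally, the Mellin transform gives $(\log\det\Box)\dot{}=Y_0-2\Tr(\Psi P)$, where $P$ is the orthogonal projection onto $\ker\widetilde\Box$. Since $(\log\det\mathrm{Gr})\dot{}=-2\Tr(\Psi P)$, we obtain~\eqref{varf}.
\end{proof}

Suppose that a tip is flat in a neighbourhood of the closed disc $U=\{|\tau|\le\delta\}$. Fix a smooth positive radial function $\varrho(\tau)\ge|\tau|$ that equals $|\tau|$ for $|\tau|\ge1$. We \emph{smooth} the tip by replacing $|\tau|$ in~\eqref{adm} with $\varrho_\epsilon=\epsilon\varrho(\tau/\epsilon)$, and mark the resulting objects by the subscript $\epsilon$. The superscript $U$ indicates the Dirichlet problem in $U$.

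\begin{lemma}\label{loc}
As $\epsilon\to0$, $\ T-T_\epsilon=\log\det\Box^U-\log\det\Box^U_\epsilon+o(1)$.
\end{lemma}

\begin{proof}
We use the argument of~\cite{BFK} in relative form. For $\lambda\ge0$ let $R(\lambda)$ be the Neumann jump operator on $\partial U$. Its quadratic form is the minimum of $\|\mathcal Du\|^2+\lambda\|u\|^2$ over the sections with given values on $\partial U$. It is invertible because $\Box+\lambda$ is. We claim that
\begin{equation}\label{bfk}
\frac{\det(\Box_\epsilon+\lambda)\det(\Box^U+\lambda)}{\det(\Box+\lambda)\det(\Box^U_\epsilon+\lambda)}=\det\bigl(R(\lambda)^{-1}R_\epsilon(\lambda)\bigr),
\end{equation}
with a Fredholm determinant on the right.

The resolvents of $\Box$ with and without the Dirichlet condition on $\partial U$ differ by $QR^{-1}Q^*$, where $Q$ is the Poisson operator and $Q^*Q=\partial_\lambda R$. So both sides of~\eqref{bfk} have the logarithmic derivative $\Tr R_\epsilon^{-1}\partial_\lambda R_\epsilon-\Tr R^{-1}\partial_\lambda R$. Both sides also tend to $1$ as $\lambda\to\infty$. On the left, the alternating sum of the four heat traces is exponentially small as $t\to0$, by locality. On the right, $R$ and $R_\epsilon$ are pseudodifferential operators with parameter that have the same full symbol. This proves~\eqref{bfk}.

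At $\lambda=0$ the exterior parts of $R$ and $R_\epsilon$ coincide, and the interior parts are diagonal in Fourier modes. Take the boundary value $(\tau/\delta)^m$ in the $i$-th component. For $m\ge0$ its extension is holomorphic and has zero energy. For $m<0$ the minimizing extension is proportional to $\tau^mI(|\tau|)$, where $I(x)=\int_0^xy^{2|m|-1}\varrho_\epsilon(y)^{-2\mu_i}dy$, and it has energy $2\pi\delta^{2|m|}/I(\delta)$. Thus the eigenvalues of $R_\epsilon(0)-R(0)$ are zero or $O\bigl(|m|(\epsilon/\delta)^{2|m|-2\mu_i}\bigr)$ with $m\le-1$. Hence this operator tends to zero in trace norm. Finally, $\mathrm{Gr}_\epsilon\to\mathrm{Gr}$ by dominated convergence, since $\mu_i<1$.
\end{proof}

For functions with asymptotics $u=u_j'\log|z_j|+u_j+o(1)$ we use the regularized Dirichlet integral
\begin{align}
\E[u,v]&=\lim_{\epsilon\to0}\Bigl(\frac1{2\pi}\int_{\text{all }|z_j|>\epsilon}\nabla u\cdot\nabla v\,d^2z+\sum_ju_j'v_j'\log\epsilon\Bigr)\notag\\
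&=-\frac1{2\pi}\int v\,\nabla^2u\,d^2z-\sum_ju_j'v_j ,\label{energy}
\end{align}
and we write $\E[u]=\E[u,u]$. At a point $j$ that is not a tip we set $\alpha_j=1$ and $\mu_j=0$. Note that $w(1,0)=\kappa(1,0)=0$.

\begin{proposition}\label{line}
For admissible data on $W=\mathcal O(k)$, $k\le-1$, write $H=e^{2\psi}$ and $\xi=\psi+\varphi/2$. Then $T=\F+\sum_j\kappa(\alpha_j,\mu_j)+\cc$, where
\[
\F=-\E[\xi]+\frac1{12}\E[\varphi]-2(k+1)\xi_\infty+\frac13\varphi_\infty-\sum_jw(\alpha_j,\mu_j)\varphi_j .
\]
\end{proposition}

\begin{proof}
Consider a family as in Lemma~\ref{var}. At a tip, $\xi_j$ and $\varphi_j$ do not vary. At a smooth finite point, $\xi_j'=\varphi_j'=0$. If infinity is smooth, then $\xi'_\infty=k+1$ and $\varphi'_\infty=2$. Hence~\eqref{energy} and~\eqref{varf} give
\[
\dot\F=\frac1\pi\int\Bigl(\dot\xi\,\nabla^2\xi-\frac1{12}\dot\varphi\,\nabla^2\varphi\Bigr)d^2z=\dot T .
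\]
So $T-\F$ is a constant $c_k$ for smooth data, and in general we may assume that the tips are flat.

Now smooth one tip $j$. In $U$, each of $\xi$ and $\varphi$ is the sum of a radial function of $\tau$ and a harmonic function. For $j=\infty$ there is in addition the term $(k+1)\log|z_\infty|$, respectively $2\log|z_\infty|$. Only the radial part changes under smoothing. Its cross term with the harmonic part in the Dirichlet integral vanishes by the mean value property. By Green's formula, the change caused by the additional logarithms cancels the change of $-2(k+1)\xi_\infty+\frac13\varphi_\infty$. Moreover,
\[
\log|\tau/z_j|\to\varphi_j/\alpha,\qquad \alpha\,w(\alpha,\mu)=\Bigl(\mu+\frac{\alpha-1}2\Bigr)^2-\frac{(\alpha-1)^2}{12},
\]
so the term $-w\varphi_j$ converts the cut-off in $|z_j|$ into the cut-off in $|\tau|$. Therefore $\F-\F_\epsilon$ depends only on $\alpha,\mu,\epsilon$.

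Since $T_\epsilon-\F_\epsilon$ does not depend on $\epsilon$, Lemma~\ref{loc} shows that $(T-\F)-(T_\epsilon-\F_\epsilon)$ is a number $\tilde\kappa(\alpha,\mu)$ depending only on $\alpha$ and $\mu$. Here any two sets of data are compared on a common small disc $U$. Smoothing the tips one after another, we get
\[
T=\F+\sum_j\tilde\kappa(\alpha_j,\mu_j)+c_k,\qquad\tilde\kappa(1,0)=0 .
\]

To find $\tilde\kappa$, take $k=-1$, put $b=(2\mu+\alpha-1)/(2\alpha)$, and consider the spindle
\[
e^{\varphi}=\frac{2\alpha|z|^{\alpha-1}}{1+|z|^{2\alpha}},\qquad e^{\xi}=\sqrt{2\alpha}\,\Bigl(\frac{|z|^\alpha}{1+|z|^{2\alpha}}\Bigr)^b .
\]
It has two tips of type $(\alpha,\mu)$, the matrix $\mathrm{Gr}$ is empty, and $\E[\xi]=-2\alpha b^2$, $\E[\varphi]=-2\alpha$. Thus
\[
\F=2\alpha b^2-\frac\alpha6+\Bigl(\frac13-2w(\alpha,\mu)\Bigr)\log2\alpha .
\]
In the Fourier mode $m\in\mathbb Z$ the eigenvalue equation is the Jacobi equation, with Friedrichs exponents $|m+\mu|/\alpha$ and $|m+1-\mu|/\alpha$ at the two tips. Its eigenvalues are $J^2-b^2$, where $J=l+\frac12+|m+\frac12|/\alpha$ and $l\ge0$. The factors $J\mp b$ run twice through the numbers
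\begin{equation}\label{ups}
l+\frac{m+1-\mu}\alpha,\qquad l+1+\frac{m+\mu}\alpha,\qquad l,m\ge0 .
\end{equation}
Let $\Upsilon(\alpha,\mu)$ be the zeta-regularized product of the numbers~\eqref{ups}. Expand $(J^2-b^2)^{-s}$ and $(J\pm b)^{-s}$ in powers of $b$. Since $\sum J^{-s}$ has residue $2\alpha$ at $s=2$, we obtain $T=2\log\Upsilon+2\alpha b^2$. On the other hand, $\zeta_\alpha(0,1-\mu)+\zeta_\alpha(0,\alpha+\mu)=w-\frac16$, so~\eqref{kappa} can be rewritten as
\begin{equation}\label{kups}
\kappa=\log\Upsilon+w\log2\alpha-\frac16\log\alpha+\frac{\alpha-1}{12}+2\zeta_R'(-1).
\end{equation}
Hence $T-\F=2\kappa+\cc$. The case $(\alpha,\mu)=(1,0)$ gives $c_{-1}=\cc$, and then $\tilde\kappa=\kappa$.

For $k=-N-1$ take the unit round sphere and $H=(1+|z|^2)^{N+1}$. The eigenvalues are $l(l+N)$, $l\ge1$, with multiplicities $2l+N$. The matrix $\mathrm{Gr}$ is diagonal with entries $m!\,(N-1-m)!/(2\,N!)$. With $S=\sum_{l=1}^N(2l-N)\log l$ we find
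\begin{gather*}
\log\det\Box=\frac{N^2}2-4\zeta_R'(-1)-S,\qquad\log\det\mathrm{Gr}=-N\log2-S,\\
\F=\frac{N^2}2+\Bigl(N+\frac13\Bigr)\log2-\frac16 .
\end{gather*}
Therefore $c_k=\cc$.
\end{proof}

\subsection{Flat bundles over the double triangle}

Every ingredient of Theorem~\ref{main} is additive or multiplicative under direct sums. So we may assume that either $h=0$ or $\rho$ is the trivial character.

Extend $E$ to a holomorphic bundle $W_0=\bigoplus\mathcal O(k_i)$ by means of the frames $z_j^av_a$, and let $H_0$ be its flat metric. Then $\sum k_i=-\sigma$. A global holomorphic section has bounded subharmonic squared norm, so it is parallel. Hence all $k_i\le-1$ when $h=0$. Put
\[
W_n=W_0\otimes\mathcal O(-n),\qquad H_n=|z(z-1)|^{2n}e^{2n\phi}H_0 .
\]
The holomorphic $W_n^*$-valued one-forms are exactly the elements of $\Omega_n$. Thus $\dim\Omega_n=(n-1)d+\sigma$ for $n\ge1$, and $\dim\Omega_0=\sigma-d+h$.

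Near $j$ there is a coordinate $\tau$ in which
\begin{equation}\label{canon}
m_\bb=4\alpha_j^2|\tau|^{2\alpha_j}\bigl(1+K|\tau|^{2\alpha_j}\bigr)^{-2}|d\tau/\tau|^2 .
\end{equation}
So $(m_\bb,H_n)$ is admissible, with $\mu=a+n\alpha_j$, provided that all these numbers are less than $1$. Let $\Box_n$ be the corresponding operator. Note that $\Box_0=\Delta$.

\begin{proposition}\label{flat}
There is a constant $C_\rho$ with the following property. Let $n\ge0$, or $n\ge1$ if $\rho$ is trivial, and suppose that all $a+n\alpha_j<1$. Then $\det\Box_n=G_ne^{T_n}$, where
\begin{equation}\label{Tn}
T_n=-\Bigl(n^2+n+\frac16\Bigr)d\Lambda+\sum_{j,a}\Bigl(\kappa(\alpha_j,a+n\alpha_j)-\frac{B_2(a)}{\alpha_j}\phi_j\Bigr)+d\cc+C_\rho .
\end{equation}
For characters, $C_\rho$ is as stated in Theorem~\ref{main}.
\end{proposition}

\begin{proof}
In this proof ``constant'' means independent of $n$, $\bb$, and $A$. Number the exponents at $j$ as $a_{j,1},\dots,a_{j,d}$. Fix a smooth function $\eta$ that vanishes near $0$ and $1$ and equals $\log|z|$ near infinity. Define a second metric $H_0'=\diag(e^{2\psi_i})$ on $W_0$ by
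\[
\psi_i=a_{0,i}\log|z|+a_{1,i}\log|z-1|-(k_i+a_{0,i}+a_{1,i}+a_{\infty,i})\,\eta .
\]
Near each tip $(W_0,H_0')$ is holomorphically isometric to $(W_0,H_0)$. The function $\log(\det H_0/\det H_0')$ is bounded and harmonic. After rescaling the frame $s_i$ we may therefore assume that $\det H_0=\det H_0'$. Define $H_n'$ from $H_0'$ in the same way as $H_n$ from $H_0$.

\emph{Step 1: $T(H_n)-T(H_n')$ is constant.} By Lemmas~\ref{var} and~\ref{loc}, this difference does not change if we flatten and then smooth the tips in the same way for both metrics. By Lemma~\ref{var}, it also does not depend on which smooth diagonal fillings are used near the tips, as long as the same ones are used for both.

We may thus replace $m_\bb$ by a smooth metric, and $H_n,H_n'$ by $e^{2\chi}\widehat H,e^{2\chi}\widehat H'$. Here $e^{2\chi}$ is a smooth metric on $\mathcal O(-n)$, while $\widehat H,\widehat H'$ are fixed smooth metrics on $W_0$ with equal determinants. Join $\widehat H'$ to $\widehat H$ by a fixed path of metrics with that determinant. Along the path $\tr\Psi=0$, so $K$ and the curvature of $e^{2\chi}$ drop out of~\eqref{varf}. What remains is $-\frac1\pi\int\tr(\Psi\widehat B)\,dA$, where $\widehat B\,dA$ is the curvature form on $W_0$. Its integral along the path, which is Donaldson's functional~\cite{Don}, is constant.

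\emph{Step 2: evaluation of $T(H_n')$.} We apply Proposition~\ref{line} to each summand. Let $\nu=n+\frac12$, and let $\bar a_j$ be the mean of the exponents at $j$. For the $i$-th summand, $\xi=\nu\phi+\ell+u^{(i)}$, where
\[
\ell=(\bar a_0+n)\log|z|+(\bar a_1+n)\log|z-1| .
\]
The functions $u^{(i)}$ do not depend on $n,\bb,A$, and their sum is zero. Also $\xi_\infty=\nu\phi_\infty$. Since $\E$ is a quadratic form, the $u^{(i)}$ contribute a constant. By~\eqref{energy},
\[
\E[\ell]=0,\qquad\E[\ell,\phi]=-\sum_{j=0,1}(\bar a_j+n)(\phi_j-\phi_\infty),\qquad\E[\phi]=\Lambda+\sum_j(2-\alpha_j)\phi_j-4\phi_\infty .
\]
Up to a constant, the sum of the functionals $\F$ is
\[
-d\Bigl(\nu^2-\frac1{12}\Bigr)\E[\phi]-2d\nu\,\E[\ell,\phi]+\Bigl(2\nu(\sigma+dn-d)+\frac d3\Bigr)\phi_\infty-\sum_{j,a}w(\alpha_j,a+n\alpha_j)\phi_j .
\]
Now substitute
\begin{equation}\label{wn}
w(\alpha,a+n\alpha)=\frac{B_2(a)}\alpha+(2a-1)\nu+\Bigl(\nu^2-\frac1{12}\Bigr)\alpha+\frac16 .
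\end{equation}
The sum reduces to $-d(\nu^2-\frac1{12})\Lambda-\sum_{j,a}B_2(a)\phi_j/\alpha_j$, as required in~\eqref{Tn}.

\emph{Step 3: change of basis.} Let $h=0$. The monomial basis of $\Omega_n$ consists of that of $\Omega_0$ and $nd$ further forms. The principal parts of these forms make up a block triangular matrix. Up to sign, each diagonal block is the value at infinity of the transition matrix between the frames dual to $z^{k_i}s_i$ and $z_\infty^av_a$. Its determinant has modulus $1$, because $\det H_0=\det H_0'$. Hence $\det\mathrm{Gr}=G_n\det\mathrm{Gr}_0$, where $\mathrm{Gr}_0$ is the constant Gram matrix of the monomial basis of $\Omega_0$. For the trivial character the monomials have orthonormal principal parts, so $\det\mathrm{Gr}=G_n$. This proves~\eqref{Tn}.

For a character we have $H_0'=H_0$ and $u^{(1)}=0$, so $C_\rho=\log\det\mathrm{Gr}_0$. If $\sigma\le1$, then $\Omega_0=0$. If $\sigma=2$, the complex beta integral gives
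\[
\mathrm{Gr}_0=\frac1{2\pi}\int_\C|z|^{-2a_0}|z-1|^{-2a_1}d^2z=\frac1{2\gamma(a_0)\gamma(a_1)\gamma(a_\infty)}.\qedhere
\]
\end{proof}

For $n=0$ the proposition imposes no restriction on $\bb$. Together with~\eqref{scalar}, it proves~\eqref{n0}.

\subsection{Small angles}

\begin{lemma}\label{small}
Suppose that $K<0$ and all $a+(n+1)\alpha_j<1$. Then~\eqref{mainf} holds.
\end{lemma}

\begin{proof}
Over $\C\setminus\{0,1\}$, multiplication by $(z(z-1)\partial_z)^i$ identifies $W_i$ isometrically with the product of $E$ and the $i$-th power of the holomorphic tangent bundle. Its curvature is $B=iK$. The metric identifies the $W_i$-valued $(0,1)$-forms with sections of $W_{i+1}$. So~\eqref{weitz} yields the Maass relation
\begin{equation}\label{maass}
\widetilde\Box_i=\Box_{i+1}+2(i+1)K
\end{equation}
on sections supported away from the tips.

Near a tip, $\Box_i$ separates into radial operators $-\partial_r^2+(\nu^2-\frac14)r^{-2}+O(1)$, where now $\nu=i+(m+a)/\alpha_j$ and $m\in\mathbb Z$. Let $1\le i\le n$. Then $\nu\ge1$ for $m\ge0$, and the hypothesis gives $\nu<-1$ for $m<0$. All radial operators are thus in the limit point case at $r=0$, and $\Box_i$ is essentially selfadjoint on sections supported away from the tips. Hence~\eqref{maass} is an equality of selfadjoint operators for $0\le i<n$.

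The spectrum of $\widetilde\Box_i$ consists of the nonzero spectrum of $\Box_i$ and of $\dim\Omega_i$ zeros, and $\ker\Box_i=0$ for $i\ge1$. By induction, the spectrum of $\Box_n$ has two parts. One is the nonzero spectrum of $\Delta$ shifted by $-Kn(n+1)$. The other consists of the numbers $-K(n-i)(n+i+1)$, $0\le i<n$, with multiplicities $\dim\Omega_i$. We assign $h$ of the eigenvalues with $i=0$ to the zero modes of $\Delta$ and apply Proposition~\ref{flat}. This gives
\begin{equation}\label{star}
D\bigl(-Kn(n+1)\bigr)\prod_{i=1}^n\bigl(-K(n-i+1)(n+i)\bigr)^{(i-2)d+\sigma}=G_ne^{T_n}.
\end{equation}
By~\eqref{n0} and~\eqref{shift}, this is equivalent to~\eqref{mainf}.
\end{proof}

\subsection{Analytic continuation in the angles}

\begin{lemma}\label{analytic}
The quotient $D(\lambda)/\det\Delta$ is real-analytic in $(\bb,\lambda)\in\mathcal T\times\mathbb R$. The function $G_n$ extends meromorphically to a complex neighbourhood of $\mathcal T$, with poles only on the resonance hyperplanes.
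\end{lemma}

\begin{proof}
Let $\Delta^{-1}$ be the inverse on the complement of the kernel. Expanding $\Tr(\Delta+\lambda)^{-s}$ in $\lambda$, we get
\begin{equation}\label{carleman}
D(\lambda)/\det\Delta=\lambda^he^{\lambda\mathfrak b}\det\nolimits_2(1+\lambda\Delta^{-1}).
\end{equation}
Here $\det_2$ is the Carleman determinant, and $\mathfrak b$ is the constant term of $\Tr\Delta^{-s}$ at $s=1$.

Write $m_\bb=V m_\circ$, where $m_\circ$ is the round metric. Since $0<\alpha_j<1$, the solutions $F_\pm$ in~\eqref{metric}, and their continuations to $\C\setminus\{0,1\}$, are holomorphic in $\bb$. So near any point of $\mathcal T$ the map $\bb\mapsto V^{1/2}$ extends holomorphically with values in $L^p(m_\circ)$, for some $p>2$. Likewise $V\log V$ extends holomorphically with values in $L^1(m_\circ)$.

Let $\mathsf G$ be the Green operator of $E$ for $m_\circ$. By Kato's inequality its kernel is $O(1+|\log\operatorname{dist}|)$. The Dirichlet form is conformally invariant, so $\Delta^{-1}$ is unitarily equivalent to $\Pi V^{1/2}\mathsf GV^{1/2}\Pi$ in $L^2(m_\circ)$. Here $\Pi$ is the projection onto the orthogonal complement of $V^{1/2}$ times the parallel sections. By H\"older's inequality this is an analytic family of Hilbert--Schmidt operators. Hence the Carleman determinant is analytic.

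The heat kernel bounds in the proof of Lemma~\ref{var} do not use the absence of zero modes. They give $\tr k_t(x,x)=d/(4\pi t)+O(1/(t+r^2))$ for $t\le1$. The error is integrable in $(t,x)$, so we may interchange the two integrations in the Mellin transform. As for smooth metrics~\cite{St}, it follows that $\mathfrak b$ is a universal multiple of the product $d\cdot A$ plus the integral, with respect to $m_\bb$, of the Robin function
\[
\lim_{y\to x}\Bigl(\tr\Delta^{-1}(x,y)+\frac d{2\pi}\log\operatorname{dist}_{m_\bb}(x,y)\Bigr).
\]
This function is a sum of three terms. The first is the Robin function of $\mathsf G$, which does not depend on $\bb$ and is $O(1+|\log r|)$ by the same bounds. The second is $\frac d{4\pi}\log V$. The third comes from the finite rank operator $1-\Pi$. Each of the three integrals is analytic in $\bb$. This proves the first assertion.

The basis defining $G_n$ does not depend on $\bb$. By~\eqref{metric}, near $j$ the integrand in~\eqref{form} is a finite sum of terms $|z_j|^{-2(a+i\alpha_j)}u\bar v\,d^2z_j$ with $|i|\le n$. Here $u=\sum u_mz_j^m$ and $v=\sum v_mz_j^m$ are holomorphic and depend analytically on $\bb$. The finite part of the integral of such a term over $|z_j|<\delta$ is
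\[
\pi\sum_{m\ge0}\frac{u_m\bar v_m\,\delta^{2(m+1-a-i\alpha_j)}}{m+1-a-i\alpha_j}.
\]
The integral over the rest of the sphere is analytic. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have already proved~\eqref{n0}. By Lemma~\ref{analytic}, both sides of~\eqref{mainf} are meromorphic near the connected set $\mathcal T$, and the left-hand side has no singularities on $\mathcal T$. By Lemma~\ref{small}, they agree on a nonempty open subset of $\mathcal T$. Hence they agree everywhere.

It remains to find $C_\rho$ in genus zero. With $\theta=e\alpha$ we have
\[
\sum_{l=0}^{e-1}\zeta_\alpha\Bigl(s,1-\frac le\Bigr)=e^s\zeta_\theta(s,1),\qquad\sum_{l=0}^{e-1}\zeta_\alpha\Bigl(s,\alpha+\frac le\Bigr)=e^s\zeta_\theta(s,\theta),\qquad\sum_{l=0}^{e-1}B_2\Bigl(\frac le\Bigr)=\frac1{6e},
\]
where $e$ stands for a local degree $e_k$. Therefore
\[
\sum_{l=0}^{e-1}\kappa\Bigl(\alpha,\frac le\Bigr)=\kappa(\theta,0)-\Bigl(\frac{\theta+\theta^{-1}}6-\frac12\Bigr)\log e-\frac{e-1}2\,\cc .
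\]
Substitute this into~\eqref{n0}, use $\sum_k(e_k-1)=2d-2$, and compare with~\eqref{kalvin}.
\end{proof}

\begin{remark}\label{res}
The limit at a resonant point can be written down. In the coordinate~\eqref{canon} expand
\[
\omega\cdot\Bigl(\frac{dz}{z(z-1)}\Bigr)^n=\sum_a\sum_{m\ge1}L_{a,m}(\omega)\,\tau^{m-a}v_a^*\Bigl(\frac{d\tau}\tau\Bigr)^{n+1}.
\]
Each resonance $\varepsilon:=m-a-i\alpha_j\to0$ contributes to $\langle\omega,\omega\rangle_n$ the pole $p\,|L_{a,m}(\omega)|^2/\varepsilon$, where $p=\frac12\binom{2n}{n-i}K^{n-i}(2\alpha_j)^{-2n}$. So the matrix of~\eqref{form} is $M+L^*\diag(p/\varepsilon)L$ with $M$ regular, and
\[
G_n\prod\varepsilon=\det\begin{pmatrix}M&-L^*\diag(p)\\L&\diag(\varepsilon)\end{pmatrix},\qquad\frac{\gamma(a+i\alpha_j)}\varepsilon\to(-1)^{m-1}\bigl((m-1)!\bigr)^2 .
\]
One may now set every $\varepsilon$ equal to zero.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{whole}]
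Let $K<0$, and write the zeros of $D(-Ks(s-1))$ as $s=2-x$. Then $\Re x\ge1$, and $\sum|x|^{-3}<\infty$ by Weyl's law. For $\Re s>1$ the function $\log(s-2+x)$ is the sum of its Newton series at the nodes $2,3,\dots$. To see this, insert $e^{-yt}=\sum_k\binom yk(e^{-t}-1)^k$, with $y=s-2$, into
\[
\log(x+y)-\log x=\int_0^\infty e^{-xt}(1-e^{-yt})\,\frac{dt}t .
\]
For $k\ge3$ the $k$-th coefficient of this series has modulus
\[
\Bigl|\int_0^1\frac{(k-1)!\,du}{(x+u)(x+u+1)\cdots(x+u+k-1)}\Bigr|\le\frac6{k|x|^3}.
\]
Subtract from $\log D(-Ks(s-1))$, and from each $\log(s-2+x)$, its quadratic interpolation polynomial at $s=2,3,4$. By~\eqref{carleman}, the first remainder is the sum of the others. Since $\binom{s-2}k=O(k^{1-\Re s})$, the double series over $x$ and $k\ge3$ converges absolutely. Summing first over $x$ gives~\eqref{newton}.

The assertion for $K=0$ follows from the continuity of $D(\lambda)$ in $\bb$, see~\eqref{n0} and Lemma~\ref{analytic}.
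\end{proof}

\section{Selberg zeta functions and cusps}\label{S4}

In this section $\sum\alpha_j<1$ and $A=2\pi(1-\sum\alpha_j)$, so that $K=-1$. The quantities $\phi_j$, $\Lambda$, and $G_n$ refer to this normalization. By~\eqref{phij} we have $\phi_j=\log2\alpha_j+\alpha_j\rr_j$, where
\[
\rr_j(\alpha)=\frac1{\alpha_j}\Bigl(\log\frac{\Gamma(1-\alpha_j)}{\Gamma(1+\alpha_j)}+\frac12\sum_{\pm,\pm}\log\gamma\Bigl(\frac{1+\alpha_j\pm\alpha_k\pm\alpha_l}2\Bigr)\Bigr).
\]
The bracket is odd in $\alpha_j$, so $\rr_j$ is analytic at $\alpha_j=0$. Put $\mathcal L=\Lambda-1+\sum_j\alpha_j(1-\log2\alpha_j)$.

\begin{lemma}\label{Lf}
We have
\[
\mathcal L=-24\zeta_R'(-1)-\frac83\log2+\sum_j\alpha_j^2\Bigl(2\int_0^1u\,\rr_j(u\alpha)\,du-\rr_j(\alpha)\Bigr).
\]
\end{lemma}

\begin{proof}
The quantity $\Lambda+\sum\alpha_j\phi_j$ exceeds its value at unit area by $(\sum\alpha_j-1)\log A$. It vanishes for flat metrics. Hence, by~\eqref{ZZ}, the function $\mathcal V=\mathcal L+\sum\alpha_j^2\rr_j$ satisfies $\partial_{\alpha_j}\mathcal V=2\alpha_j\rr_j$ and has the boundary value $-2\sum\alpha_j\log2\alpha_j$ on the face $\sum\alpha_j=1$. Its gradient has only logarithmic singularities, so $\mathcal V$ is continuous on the closed simplex and $\mathcal V(1,0,0)=-2\log2$. The classical value of $\int_0^{1/2}\log\Gamma(x)\,dx$ gives
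\[
\mathcal V(1,0,0)-\mathcal V(0)=\int_0^1\Bigl(2\log\frac{\Gamma(1-x)}{\Gamma(1+x)}+4\log\gamma\Bigl(\frac{1+x}2\Bigr)\Bigr)dx=\frac23\log2+24\zeta_R'(-1).
\]
It remains to integrate $d\mathcal V$ along the segment from $0$ to $\alpha$.
\end{proof}

Let $P_{\alpha,a}(s)$ be the zeta-regularized product of the numbers $s+l+|m+a|/\alpha$, where $l\ge0$ and $m\in\mathbb Z$. Following the treatment of smooth surfaces by Cartier and Voros~\cite{CV}, we put
\begin{equation}\label{Z}
Z(s)=D\bigl(s(s-1)\bigr)\exp\Bigl(\frac{d\cdot A}{2\pi}\bigl(s-\tfrac12\bigr)^2\Bigr)\frac{P_{1,0}(s)^d}{\prod_{j,a}P_{\alpha_j,a}(s)} .
\end{equation}

\begin{lemma}\label{ident}
$Z(s)\to1$ as $s\to+\infty$. If $\rho$ comes from a Belyi function and all $m_k=1/\theta_k$ are integers, then $Z$ is the Selberg zeta function of the orbifold $(X,f^*m_\bb)$.
\end{lemma}

\begin{proof}
Rescale the metric in~\eqref{n0}. This shows that the constant term of $\Tr e^{-t\Delta}$ is
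\[
a_0=\sum_{j,a}\frac{B_2(a)}{2\alpha_j}-\frac d{12}\Bigl(1+\frac A{2\pi}\Bigr).
\]
With $\nu=s-\frac12\to\infty$, the Mellin transform gives
\begin{align*}
\log D\bigl(s(s-1)\bigr)&=-\frac{d\cdot A}{2\pi}\nu^2\Bigl(\log\nu-\frac12\Bigr)+\Bigl(2a_0+\frac{d\cdot A}{8\pi}\Bigr)\log\nu+o(1),\\
\log P_{\alpha,a}(s)&=\alpha\nu^2\Bigl(\log\nu-\frac32\Bigr)+\Bigl(\frac{B_2(a)}\alpha-\frac\alpha{12}\Bigr)\log\nu+o(1).
\end{align*}
All the displayed terms cancel in $\log Z$.

In the orbifold case, the quotient of $D(s(s-1))$ by the Selberg zeta function is a meromorphic function of finite order~\cite[Theorem 2.2]{Teo}. Its divisor is supported at $s=-l$, $l\ge0$, where its order is
\[
-(2l+1)(2g-2)-2\sum_k\bigl(l-\lfloor l/m_k\rfloor\bigr).
\]
We have $\prod_{j,a}P_{\alpha_j,a}=\prod_kP_{\theta_k,0}$, and $P_{\theta_k,0}$ has order $2\lfloor l/m_k\rfloor+1$ at $-l$. There are $d+2-2g$ points $x_k$, so $D/Z$ has the same divisor. The two zeta functions thus differ by the exponential of a polynomial. Both tend to $1$, so they coincide.
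\end{proof}

\begin{theorem}[Values at the positive integers]\label{selberg}
Put $M_n=2^{-n-1/3}\pi^{2n+1}\prod_{l=1}^{2n}l^{\,n+2-l}$. For every unitary $\rho$ and every $n\ge1$,
\begin{equation}\label{Zn}
Z(n+1)=e^{C_\rho}\,G_n\,M_n^d\Bigl(\frac{2^{2n+1}}{(2n)!}\Bigr)^{\sigma}e^{-d(n^2+n+\frac16)\mathcal L}\prod_{j,a}\frac{e^{-B_2(a)\rr_j}}{\prod_{i=-n}^n\Gamma(1-a+i\alpha_j)},
\end{equation}
with the right-hand side understood by continuity at resonances. For $n=0$ the same holds with $\lim_{s\to1}Z(s)\bigl((s-1)(1-\sum\alpha_j)\bigr)^{-h}$ on the left.

Moreover, let $\mathcal G$ be a finite index subgroup of a Fuchsian triangle group of signature $(p_0,p_1,p_\infty)$, $2\le p_j\le\infty$, and let $\rho$ be the permutation representation on its cosets. Then these formulas hold for the Selberg zeta function of $\mathcal G$, with $\alpha_j=1/p_j$ and the same constant $C_\rho$.
\end{theorem}

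\begin{proof}
Let $\nu=n+\frac12$. For $\mu=a+n\alpha$, the list~\eqref{ups} consists of the factors of $P_{\alpha,a}(n+1)$ together with the numbers $(m+1-a+i\alpha)/\alpha$, where $m\ge0$ and $|i|\le n$. By Lerch's formula,~\eqref{kups}, and~\eqref{wn},
\begin{align*}
\kappa(\alpha,a+n\alpha)&-\log P_{\alpha,a}(n+1)=-\sum_{|i|\le n}\log\Gamma(1-a+i\alpha)+\nu\log2\pi+\frac{\alpha-1}{12}+2\zeta_R'(-1)\\
&+\Bigl(\frac{B_2(a)}\alpha+\Bigl(\nu^2-\frac1{12}\Bigr)\alpha\Bigr)\log2\alpha+\Bigl((2a-1)\nu+\frac16\Bigr)\log2 .
\end{align*}
After exponentiation this continues analytically to $a+n\alpha\ge1$. We also have
\[
\log P_{1,0}(n+1)=-2\zeta_R'(-1)-\nu\log2\pi+\sum_{l=1}^n(2n+1-2l)\log l .
\]
Inserting these identities and~\eqref{star} into~\eqref{Z} gives~\eqref{Zn}. For $n=0$ use~\eqref{n0} instead of~\eqref{star}. Together with Lemma~\ref{ident}, this settles the cocompact groups.

Now suppose that some $p_j$ are infinite, and let $f$ be the Belyi function of the compactified quotient by $\mathcal G$. Replace each infinite $p_j$ by a common multiple $q$ of the numbers $e_k$. As $q\to\infty$, the compact orbifolds $(X,f^*m_\bb)$ degenerate elliptically to $\mathcal G\backslash\mathbb H$. For such families Garbin and Jorgenson~\cite[Sections 3 and 7.1]{GJ} prove that $Z(s)$ converges for $\Re s>1$ to the Selberg zeta function of the limit. They also prove that the hyperbolic heat traces $\operatorname{HTr}(t)$ converge pointwise, with a uniform bound $|\operatorname{HTr}(t)-1|\le Ce^{-ct}$. Since
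\[
\partial_s\log\frac{Z(s)}{s(s-1)}=(2s-1)\int_0^\infty\bigl(\operatorname{HTr}(t)-1\bigr)e^{-s(s-1)t}dt,
\]
integration over $1\le s\le2$ shows that $Z'(1)$ converges as well.

It remains to check that the right-hand side of~\eqref{Zn} is continuous at $\alpha_j=0$. This is clear for $\rr_j$ and, by Lemma~\ref{Lf}, for $\mathcal L$. By~\eqref{metric}, the reciprocal of the length density in the coordinate $z_j$ is
\[
\frac{|z_j|}{2\alpha_j}\Bigl(|z_j|^{-\alpha_j}e^{-\alpha_j\rr_j}|F_-|^2-|z_j|^{\alpha_j}e^{\alpha_j\rr_j}|F_+|^2\Bigr).
\]
The substitution $\alpha_j\mapsto-\alpha_j$ interchanges $F_+$ and $F_-$. So this expression is analytic at $\alpha_j=0$ and is $O\bigl(|z_j|^{1-|\alpha_j|}\log\frac1{|z_j|}\bigr)$. The integrals~\eqref{form} therefore converge uniformly near the emerging cusps. Thus the right-hand side of~\eqref{Zn} is meromorphic near the limiting angles, with poles at most on the resonance hyperplanes of the other vertices. It has no pole on these hyperplanes, because it equals $Z(n+1)$ when all angles are positive.
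\end{proof}

\begin{remark}\label{limit}
Write the right-hand side of~\eqref{Zn} as $e^{C_\rho}Z^*_n$. By Lemma~\ref{ident},
\[
C_\rho=-\lim_{n\to\infty}\log Z^*_n
\]
for any choice of hyperbolic angles. So in every genus, and for every $\rho$, the explicit finite determinants $G_n$ determine $C_\rho$. By Theorem~\ref{whole} they then determine the whole function $D(\lambda)$.
\end{remark}

\section{Examples and applications}\label{S5}

\begin{example}[Double triangle]
For the trivial character $\Omega_1=0$, and~\eqref{mainf} with $A=1$ becomes
\[
\det(\Delta_\bb-2K)=-4\pi K\,e^{-2\Lambda}\,\tilde\gamma(\alpha_0)\tilde\gamma(\alpha_1)\tilde\gamma(\alpha_\infty)\det\Delta_\bb .
\]
We can test this on a spherical triangle, far from the range of Lemma~\ref{small}. For $\alpha_j=\frac12$ we have $K=\pi$ and $e^{-2\phi}=2\pi|z(z-1)|(1+|z|+|z-1|)$. Then $\Lambda=\log2-\frac12+\frac14\log\pi$, and the formula gives $\det(\Delta_\bb-2K)/\det\Delta_\bb=-e\pi^{3/2}$. The same value follows directly from the spectrum, which consists of the numbers $\pi l(l+1)$ with multiplicities $(2l+1+3(-1)^l)/4$.
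\end{example}

\begin{example}[Eigenvalues of spherical surfaces]
Let $K>0$, and let $\bb$ be non-resonant. All factors on the right of~\eqref{mainf} other than $G_n$ are finite and nonzero. Hence $Kn(n+1)$ is an eigenvalue of $(X,f^*m_\bb)$ if and only if the Hermitian form~\eqref{form}, of size $nd+g-1$, is degenerate.
\end{example}

\begin{example}[Platonic surfaces and curves of higher genus]
The constants $C_f$ of the cyclic, dihedral, tetrahedral, octahedral, and icosahedral triangulations are computed in~\cite[Section 5]{K}. So Theorems~\ref{main} and~\ref{whole} apply to the Platonic surfaces with no undetermined constant, and Theorem~\ref{selberg} applies to their ideal limits.

For the Fermat curve $x^N+y^N=1$ with $f=x^N$, the representation $\rho$ is a sum of characters. Hence
\[
C_\rho=-\sum\log\bigl(2\gamma(a_0)\gamma(a_1)\gamma(a_\infty)\bigr),
\]
summed over $a_j\in\{1/N,\dots,(N-1)/N\}$ with $a_0+a_1+a_\infty=2$. For the Bolza surface and the Klein quartic, $C_\rho$ is obtained by inserting the determinants of~\cite{KB} into~\eqref{n0}.
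\end{example}

\begin{example}[Triangle groups]
For every Fuchsian triangle group, cocompact or not, Theorem~\ref{selberg} gives
\begin{align*}
Z'(1)&=2^{-1/3}\pi\Bigl(1-\sum_j\alpha_j\Bigr)\exp\Bigl(-\frac{\mathcal L+\sum_j\rr_j}6\Bigr),\\
Z(2)&=2^{-1/3}\pi^3\exp\Bigl(-\frac{13\mathcal L+\sum_j\rr_j}6\Bigr)\prod_j\frac{\sin\pi\alpha_j}{\pi\alpha_j}.
\end{align*}
For the modular group $\mathcal L\approx2.468$ and $\sum\rr_j\approx-16.430$, so $Z(2)\approx0.954$. For the principal congruence subgroup of level two, all $\alpha_j=0$ and $\rr_j=-\log16$. Therefore
\[
Z'(1)=2^{19/9}\pi\,e^{4\zeta_R'(-1)},\qquad Z(2)=2^{67/9}\pi^3e^{52\zeta_R'(-1)}.
\]
The first of these two values agrees with the one obtained by arithmetic methods in~\cite{F1}.
\end{example}

\end{document}
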